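\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\epsilon}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}

\title[Proper Holomorphic Embeddings]{Proper Holomorphic Embeddings of Circle Domains with Thick Complement into $\CC^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if a Cantor set in the Riemann sphere has Hausdorff dimension greater than one near each of its points, then its complement embeds properly into $\CC^2$. The same holds for every circle domain whose complement has this property away from one convergent sequence of points.
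\end{abstract}

\maketitle

\section{Introduction and Main Result}

A Riemann surface \emph{embeds properly} into $\CC^2$ if it admits a proper injective holomorphic immersion into $\CC^2$. Whether every noncompact Riemann surface does so is unknown, even for planar domains. Globevnik and Stens\o nes [GS] embedded the bounded finitely connected domains without punctures. Wold [W1] embedded all finitely connected domains, also after removing a sequence that tends to a boundary point along a curve.

The strongest later result concerns \emph{circle domains}, that is, domains in $\PP^1$ whose complementary components are points and closed round discs. Forstneri\v c and Wold [FW2, Theorem 5.1] proved that such a domain embeds properly if all but finitely many of the point components are limits of the discs. Kutzschebauch and Poloni [KP] treated complements of countable closed sets with at most two accumulation points. Orevkov [Or], Di Salvo and Wold [DW], and Alarc\'on and Forstneri\v c [AF] found Cantor sets whose complements embed properly. Their Cantor sets are produced together with the embedding and are not given in advance. The problem for a prescribed Cantor set is raised in [FW2], and fat Cantor sets have been suggested as a source of counterexamples (see [DW]).

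Call a point of a closed set $E\subset\PP^1$ \emph{thin} if it has a neighborhood $V$ with $\dim_H(E\cap V)\leq 1$.

\begin{theorem}\label{main}
Let $\Omega\subsetneq\PP^1$ be a circle domain. If the set of thin points of $\PP^1\setminus\Omega$ has at most one accumulation point in $\PP^1$, then $\Omega$ embeds properly into $\CC^2$.
\end{theorem}

\begin{corollary}
Let $C\subset\PP^1$ be a Cantor set all of whose nonempty relatively open subsets have Hausdorff dimension greater than one. Then $\PP^1\setminus C$ embeds properly into $\CC^2$.
\end{corollary}

The corollary covers every Cantor set of locally positive area, and also the Cartesian square of the middle third Cantor set. Theorem \ref{main} contains the theorem of [FW2], since a limit of discs is not thin. It contains the theorem of [W1], since the conformal map of a finitely connected domain onto a circle domain has a limit along every curve ending at a boundary point. It does not settle the problem for all planar domains: Cantor sets of dimension at most one are not covered, and neither is the case of two accumulation points in [KP].

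We use the scheme of [W1] and [FW2]. Once the curve reaches infinity in each hole of a compact set, automorphisms can push its boundary out of a large ball. The combination of Anders\'en--Lempert theory with a shear comes from [BF] and [W1], exposed points come from [FW1], and disjoint wedges at infinity come from [FW2]. The new step, Lemma \ref{pole}, creates a pole in a hole where the complement is totally disconnected. For this the curve is allowed to be merely continuous on a part of the complement, as in Wermer's example [We]. The step ends with a birational map of a kind also used in [KP].

\section{Notation and Preliminaries}

We write $B_R\subset\CC^2$ and $\triangle_R\subset\CC$ for the open ball and disc of radius $R$ about the origin, and $\pi_1,\pi_2$ for the coordinate projections. A \emph{p-convex} set is a polynomially convex compact set, and $\widehat Y$ is the polynomial hull of $Y$. The following facts are standard.

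\begin{itemize}
\item[(H1)] A p-convex set has connected complement, and it has bases of p-convex and of Stein neighborhoods. It stays p-convex when finitely many points are added.
\item[(H2)] If an entire map sends the compact sets $Y_1,Y_2$ into disjoint compact sets with p-convex union, then $\widehat{Y_1\cup Y_2}$ is the disjoint union of $\widehat Y_1$ and $\widehat Y_2$.
\item[(H3)] If $\Xi$ is holomorphic and injective near $\widehat Y$ and $\Xi(Y)$ is p-convex, then so is $Y$.
\item[(H4)] A compact totally disconnected set in $\CC$ is p-convex, and is covered by arbitrarily small Jordan domains with disjoint closures. Finite unions of such sets, and their images under holomorphic functions, are totally disconnected. A relatively closed totally disconnected set does not separate a planar domain.
\item[(H5)] If $f$ is a holomorphic embedding into $\CC^2$ of a neighborhood of a compact set $A\subset\CC$, there is a holomorphic $n$ with $\det(f',n)=1$, and $(t,u)\mapsto f(t)+un(t)$ is biholomorphic near $A\times\{0\}$.
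\end{itemize}

We also need three results on polynomial convexity.

\begin{theorem}[{[FR], [Fo, Theorem 4.12.1]}]\label{AL}
Let $\phi_s$, $0\leq s\leq1$, be a smooth isotopy of injective holomorphic maps from a neighborhood of a compact set $K\subset\CC^2$ into $\CC^2$. If $\phi_0=\id$ and every $\phi_s(K)$ is p-convex, then $\phi_1$ is a uniform limit on $K$ of automorphisms of $\CC^2$.
\end{theorem}

\begin{theorem}[{[Sb]}]\label{stolz}
If $Y$ is p-convex and $\gamma$ is a finite union of compact smooth curves, then $\widehat{Y\cup\gamma}\setminus(Y\cup\gamma)$ is empty or a purely one-dimensional analytic subset of $\CC^2\setminus(Y\cup\gamma)$.
\end{theorem}

\begin{proposition}[{[W2], [W1, Proposition 1]}]\label{union}
If $K$ is p-convex, $V$ is a closed subvariety of $\CC^2$, and $K'\subset V$ is a compact set containing $K\cap V$, then $\widehat{K\cup K'}=K\cup\widehat{K'}$.
\end{proposition}

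The hypothesis on the dimension enters through the next lemma.

\begin{lemma}\label{scales}
Let $A\subset\CC$ be compact with $\dim_HA>1$. There are a compact set $F$, nowhere dense in $A$, a point $a\in F$, a set $I\subset\NN$ of positive lower density and a constant $C_0\geq1$ with the following property. For $S\subset I$ put
$$
\ell(t)=-\log_2|t-a|,\qquad N_S(t)=\#\{n\in S: n\leq\ell(t)\}.
$$
For each $n\in I$ there is a continuous function $g_n$ on $\PP^1$, holomorphic off a compact set $F_n\subset F\cap\{|\ell-n|\leq C_0\}$, with $g_n(a)=1$ and $g_n(\infty)=0$. Each sum $G_S=\sum_{n\in S}g_n$ converges locally uniformly off $a$, and with $\rho=\dist(\ell(t),S)$ we have
\begin{equation}\label{G}
|G_S(t)-N_S(t)|\leq C_02^{-\rho},\qquad |(t-a)G_S'(t)|\leq C_02^{-\rho}\ \text{ if }\rho>C_0.
\end{equation}
\end{lemma}

\begin{proof}
Fix $1<s<d<\dim_HA$. Frostman's lemma [Ma, Theorem 8.8] gives a nonzero measure $\mu$ on $A$ with mass at most $r^d$ on each disc of radius $r$. Deleting small open discs about a countable dense subset of $A$ leaves a compact set $F$, nowhere dense in $A$, with $\mu(F)>0$. Restrict $\mu$ to $F$.

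For a dyadic square $Q$ of side $2^{-n}$, $n\geq0$, let $h(Q)$ be the infimum of $\sum\mathrm{side}(Q_i)^s$ over all covers of $F\cap Q$ by dyadic squares $Q_i\subset Q$. Then
$$
\mu(Q)\leq C2^{-n(d-s)}h(Q),\qquad h(Q)=\min\Big(2^{-ns},\sum h(Q')\Big),
$$
where $Q'$ runs over the four children of $Q$. Call $Q$ \emph{saturated} if $h(Q)=2^{-ns}$. In that case $\sum h(Q')\leq4h(Q)$, and otherwise $\sum h(Q')=h(Q)$. Let $k(Q)$ be the number of saturated squares strictly containing $Q$. It follows that the sum of $4^{-k(Q)}h(Q)$ over the squares of side $2^{-n}$ does not increase with $n$. Hence those with $k(Q)\leq\delta n$ have total measure at most $C2^{-n(d-s-2\delta)}$. Take $0<2\delta<d-s$. By the Borel--Cantelli lemma there is an $a\in F$ such that the set $I$ of those $n$ for which $a$ lies in a saturated square of side $2^{-n}$ has lower density at least $\delta$.

For $n\in I$, Frostman's lemma gives a probability measure $\mu_n$ on the part of $F$ in the closure of this square, with mass at most $C(2^nr)^s$ on discs of radius $r$. After discarding at most half of the mass and renormalizing, its support $F_n$ lies in $\{|\ell-n|\leq C\}$. Put
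$$
g_n(t)=\int\frac{\xi-a}{\xi-t}\,d\mu_n(\xi).
$$
Since $s>1$, these functions are continuous and uniformly bounded. Moreover $|g_n|\leq C2^{\ell-n}$ and $|g_n-1|\leq C2^{n-\ell}$. Summation and the Cauchy estimates give \eqref{G}.
\end{proof}

\section{Standard Domains and Admissible Maps}

Let $\Omega$ be a circle domain with $\infty\in\partial\Omega$. From now on $E=\CC\setminus\Omega$. The nondegenerate components of $E$ are called its \emph{discs}; one of them may be a half-plane. Let $E_0$ be the set of points of $E$ outside the closure of the union of the discs. Near such a point $E$ is totally disconnected. Let $P\subset E_0$ be the set of thin points of $E$.

\begin{defin}
We call $\Omega$ \emph{standard} if $P$ is closed and discrete in $\CC$, and $E_0$ is either equal to $P$ or unbounded.
\end{defin}

Since $P$ is open in $E$, it then consists exactly of the isolated points of $E$.

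\begin{proposition}\label{class}
Every domain in Theorem \ref{main} is M\"obius equivalent to a standard domain.
\end{proposition}

\begin{proof}
If there are infinitely many thin points, send their accumulation point to $\infty$. Otherwise, if the complement has a point that is neither thin nor in the closure of the union of the discs, send that point to $\infty$. In both cases $E_0$ becomes unbounded. In the remaining case send any boundary point to $\infty$; then $E_0=P$.
\end{proof}

We fix a standard domain $\Omega$. The maps that we use come with three pieces of data:
\begin{itemize}
\item a compact set $Z\subset E_0$ which is nowhere dense in $E$;
\item a set $Q$ of \emph{poles}, with $P\subset Q\subset E_0\setminus Z$ and $Q\setminus P$ finite;
\item finitely many bounded discs $\Delta_j$ of $E$, called \emph{opened}, each with a \emph{tip} $b_j\in\partial\Delta_j$.
\end{itemize}
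Let $\sigma_j$ be the segment from the center $o_j$ of $\Delta_j$ to $b_j$. Poles and tips are called \emph{ends}. The half-plane, if there is one, also counts as opened. Let $M$ be $\CC$ with the ends and the interiors of the opened discs removed. Thus $\Omega\subset M$.

\begin{defin}
A map $f(t)=(z(t),w(t))$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $z$ is continuous on $\CC$, holomorphic off $Z$, and has a simple pole at $\infty$. The function $w$ is nonconstant and continuous on $\CC\setminus(Q\cup\bigcup\sigma_j)$, holomorphic there off $Z$, and has a pole at each point of $Q$.
\item[(A2)] $f$ is injective on $M$, and $f'\neq0$ on $M\setminus Z$. At each end $z'\neq0$. The value of $z$ at a tip is not taken at any other end.
\item[(A3)] Near $b_j$ we have $w=\zeta_jh_j(t,1/\zeta_j)$. Here $\zeta_j=\big(\frac{t-o_j}{t-b_j}\big)^{\theta_j}$ with $0<\theta_j<\frac12$, and $h_j$ is holomorphic and nonzero near $(b_j,0)$. The arcs $\arg h_j(b_j,0)+[-\theta_j\pi,\theta_j\pi]$ are pairwise disjoint modulo $2\pi$.
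\item[(A4)] $f(Z)$ is p-convex, and all but finitely many $t_0\in Z$ are \emph{ordinary}. This means that there is a holomorphic function $\tau$ near $f(t_0)$ with $d\tau\neq0$ and $\tau\circ f=\id$ near $t_0$.
\item[(A5)] If $E_0=P$, then $Z=\emptyset$ and $z(t)=t$. Otherwise $f$ fails to be holomorphic at some point of $Z$.
\end{itemize}
\end{defin}

Admissible maps exist. Let $w_0$ be a nonconstant meromorphic function on $\CC$ with pole set $P$. If $E_0=P$, take $f=(t,w_0)$. Otherwise take $f=(t,w_0+g_n)$ and $Z=F_n$, using Lemma \ref{scales} for a compact subset of $E_0$.

An admissible map is proper on $M$. It extends to a continuous proper map $\ol f\colon\ol M\to\CC\times\PP^1$. This map is injective except for finitely many pairs of poles with equal values of $z$, which we call \emph{twins}. In (A3) we have $dw/d\zeta_j\to h_j(b_j,0)$ as $\zeta_j\to\infty$. So $w$ is univalent on a neighborhood of $b_j$ slit along $\sigma_j$, and small such neighborhoods of different tips have disjoint images. Preimages under $f$ are taken in $M$ unless otherwise indicated.

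\begin{defin}
A p-convex set $B\subset\CC^2$ is \emph{adapted} to $f$ if $B\cap f(E\cap M)=\emptyset$ and $B\cup f(Z)$ is p-convex. A compact set $L\subset\CC$ is \emph{full} if every bounded component of $\CC\setminus L$ contains an end.
\end{defin}

If $B$ is adapted, then $f^{-1}(B)$ is a compact subset of $\Omega$. By (H1) and (H2), every p-convex set in a small enough neighborhood of $B$ is adapted too.

\begin{lemma}\label{hull}
Let $B$ be adapted to $f$, and let $L\subset M$ be a full compact set containing $Z\cup f^{-1}(B)$. Then $B\cup f(L)$ is p-convex. Consequently $B\cup f(M)$ contains the hull of each of its compact subsets.
\end{lemma}

\begin{proof}
Replace each $\Delta_j$ by a slightly smaller closed disc tangent to it at $b_j$, and the half-plane by a slightly smaller one. Let $M^+\supset M$ be the complement of these sets and of $Q$. The map $\ol f$ is locally injective along the boundaries of the opened discs, and $z$ is univalent near $\infty$. So by compactness we may assume that $f$ is injective on $M^+$, is an immersion on $M^+\setminus Z$, and maps $M^+\setminus M$ off $B$. The set $L$ has a basis of full, smoothly bounded compact neighborhoods $L'\subset M^+$. It suffices to prove that each $B\cup f(L')$ is p-convex.

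Put $Y=B\cup f(Z)$ and $\gamma=f(\partial L')$. The hull of $Y\cup\gamma$ contains $f(L')$ by the maximum principle. Let $A$ be an irreducible component of the variety in Theorem \ref{stolz}. We claim that $A$ shares an open piece with $f(M^+\setminus Z)$.

Take a polynomial $P_0$ with $|P_0|\leq1$ on $Y$ and $|P_0|>2$ somewhere on $A$. Put $H=(P_0,\e\pi_1,\e\pi_2)$ with $\e$ small. Then $\|H\|$ takes its maximum over $\ol A$ at a point $x_0\notin Y$. The polynomial $p=\frac12\big(1+\langle H,H(x_0)\rangle/\|H(x_0)\|^2\big)$ equals $1$ at $x_0$ and has smaller modulus on the rest of $\ol A$. Hence $x_0\in\gamma$. Let $h$ define the local branch of $f(M^+)$ near a small closed ball $\beta$ centered at $x_0$. Choose $\theta<1$ with $|p|\leq\theta$ on $\ol A\cap\partial\beta$. Since $h=0$ on $\gamma\cap\beta$, the maximum principle gives $|hp^k|\leq C\theta^k$ on $A\cap\beta$ for all $k$. So $h$ vanishes on $A$ near $x_0$, which proves the claim.

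By the identity theorem $A\supset f(W)$ for some component $W$ of $M^+\setminus(\partial L'\cup f^{-1}(Y))$. Each component of $M^+\setminus L'$ accumulates at an end or at $\infty$, so $f$ is unbounded on it. Thus $W\subset L'$. Then $f(W)$ is closed and analytic in $\CC^2\setminus(Y\cup\gamma)$, and $A=f(W)$. Hence $\widehat{Y\cup\gamma}=B\cup f(L')$.

Any compact subset of $M$ becomes a full compact subset of $M$ when we add the bounded components of its complement that contain no end. This gives the last assertion.
\end{proof}

\section{Creating New Ends}

In this section $f=(z,w)$ is admissible, $B$ is adapted to $f$, and $K\subset\Omega$ is a compact set with $f^{-1}(B)\subset\Int K$.

\begin{defin}
An admissible map $\tilde f$ is an \emph{$\e$-modification} of $f$ if it keeps all the ends of $f$, $B$ is adapted to $\tilde f$, $\tilde f^{-1}(B)\subset\Int K$, and $\|\tilde f-f\|<\e$ on $K$.
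\end{defin}

We shall change $f$ inside a disc and glue the result to the rest of the curve. Let $D'\Subset D$ be concentric open discs with $\ol D\subset\Int M\setminus Z$. Let $a\in D'\cap E$ and $A=D\setminus\ol{D'}$. The next lemma makes the gluing correction near $Z$ a function of the ambient variables.

\begin{lemma}\label{glue}
Assume that $Z\neq\emptyset$. Let $\Lambda\subset\CC\setminus(Z\cup\ol D)$ be finite and let $N\in\NN$. There are neighborhoods $V$ of $Z$ and $U$ of $f(\ol V)$, and a constant $C$, such that every bounded $b\in\cO(A)$ can be written as $b=k-h$, where
\begin{itemize}
\item[(i)] $h\in\cO(D)$ and $h(a)=0$;
\item[(ii)] $k$ is continuous on $\PP^1\setminus\ol{D'}$, holomorphic off $Z$, and vanishes to order at least $N$ on $\Lambda$;
\item[(iii)] $k=\kappa\circ f$ on $V$ for some $\kappa\in\cO(U)$;
\item[(iv)] the sup norms of $h,k,\kappa$ are at most $C\sup|b|$.
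\end{itemize}
\end{lemma}

\begin{proof}
The set where $f$ is not holomorphic has no isolated points. So it contains an ordinary point $t_0$, with a function $\tau$ as in (A4). Choose neighborhoods $V_1\Subset V_2\Subset V_3\Subset V_4$ of $Z$ with $\ol{V_4}\subset\Int M\setminus(\ol D\cup\Lambda)$. Each is to be a finite union of smooth Jordan domains with disjoint closures, obtained from the previous one by adding collars. Let $V_i^0$ be the component containing $t_0$; we arrange that $\tau\circ f=\id$ on $V_4^0$. Put $A'=V_3\setminus\ol{V_1}$ and $A^0=A'\cap V_3^0$.

By (H5) and Tietze's theorem there is a continuous $\pi\colon\CC^2\to\CC$, holomorphic near $f(\ol{A'})$, with $\pi\circ f=\id$ on $\ol{V_4}$. By Lemma \ref{hull} the set $f(\ol{V_4})$ is p-convex. Take a Stein neighborhood $\cU$ of it so small that $\pi$ is holomorphic on $\cU\cap\pi^{-1}(A')$ and $\tau$ is holomorphic on $\cU\cap\pi^{-1}(V_3^0)$. Put $\cU_1=\cU\cap\pi^{-1}(V_3)$ and $\cU_2=\cU\setminus\pi^{-1}(\ol{V_1})$. Consider the map of Fr\'echet spaces
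\begin{gather*}
T\colon\cO(\cU_1)\times\cO\big(\PP^1\setminus(\ol{V_1}\cup\ol{D'})\big)\times\cO(D)\to\cO(A')\times\cO(A),\\
T(\kappa,k,h)=(\kappa\circ f-k,\ k-h).
\end{gather*}

We first show that its range has finite codimension. By Laurent splitting, every element of the target is congruent modulo the range to one of the form $(b',0)$. Solve the Cousin problem $b'\circ\pi=\kappa_1-\kappa_2$ with $\kappa_i\in\cO(\cU_i)$. On $V_4\setminus\ol{V_1}$ write $\kappa_2\circ f=k+r$ with $k\in\cO(\PP^1\setminus\ol{V_1})$ and $r\in\cO(V_4)$. Then $(b',0)=T(\kappa_1,k,k)-(r,0)$. The restriction $\cO(V_4)\to\cO(A')$ is compact. By Schwartz's theorem [GR, Appendix B], a compact perturbation of a surjection has closed range of finite codimension, so this holds for $T$. It remains true when $T$ is restricted by the finitely many vanishing conditions in (i) and (ii). Let $\mathcal R$ be the range of this restriction.

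Next we show that $\mathcal R$ is dense. Let $\phi$ be a component of $f$ that is not holomorphic at $t_0$. Taking $\kappa$ supported on $\cU\cap\pi^{-1}(V_3^0)$, we see that $\mathcal R$ contains the functions $t^j$ and $t^j\phi$, $j\geq0$, on $A^0$, extended by zero to the other annuli. A continuous functional on $\cO(A^0)$ that annihilates all $t^j$ has the form $g\mapsto\oint g\omega\,dt$. Here $\omega$ is holomorphic near $\ol{V_1^0}$, and the contour lies just outside $\partial V_1^0$. If the functional also annihilates all $t^j\phi$, then $\phi\omega$ extends holomorphically inside the contour. As $Z$ does not separate, the extension equals $\phi\omega$. Unless $\omega=0$, the continuous function $\phi$ is then meromorphic, hence holomorphic, at $t_0$. So $\omega=0$, and $\mathcal R\supset\cO(A^0)$. On the remaining annuli, the rational functions with poles in $V_1\cup D'$ that vanish to order $N$ on $\Lambda$ are dense. This is Runge's theorem, since $V_1^0$ lies in the outer component of the complement of those annuli.

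Thus the restricted map is onto. Solve $T(\kappa,k,h)=(0,b)$, and extend $k$ over $V_3$ as $\kappa\circ f$. Take $V=V_2$ and $f(\ol V)\subset U\Subset\cU_1$. The open mapping theorem gives (iv) on any prescribed compact sets, and the identity $k-h=b$ gives it up to $\partial A$.
\end{proof}

We always let $\Lambda$ contain the twins, and take $N$ large enough for the next proof. In the next lemma $M'$ is either $M$, or $M\setminus(\Int\Delta\cup\{a\})$ for a disc $\Delta\subset D'$ of $E$ with $a\in\partial\Delta$.

\begin{lemma}\label{stable}
Let $f_\nu\colon M'\to\CC^2$, $\nu\in\NN$, have the following properties.
\begin{itemize}
\item[(a)] Off $\ol{D'}$ each component $k$ of $f_\nu-f$ satisfies {\rm(ii)} and {\rm(iii)}, and $k,\kappa\to0$ uniformly.
\item[(b)] Near each point of $M'\cap D\setminus\{a\}$ the maps $f_\nu$ are eventually holomorphic and converge uniformly to $f$.
\item[(c)] For large $\nu$ the maps $f_\nu$ are injective on the part of $M'$ in a fixed neighborhood of $a$.
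\item[(d)] There is a compact set $J\subset\CC\times\PP^1$ with $J\cap(B\cup\ol f(\ol M))=\{f(a)\}$ such that $f_\nu(t_\nu)$ accumulates only on $J$ whenever $t_\nu\to a$.
\end{itemize}
Then for large $\nu$ the map $f_\nu$ is injective, $f_\nu^{-1}(B)\subset\Int K$, and $B\cup f_\nu(Z)$ is p-convex. Moreover, conditions {\rm(A2)--(A5)} persist at the old ends and on $Z$, and $f_\nu'\neq0$ on $M'\setminus Z$ outside any given neighborhood of $a$. (If $Z=\emptyset$, we assume that $z$ is unchanged.)
\end{lemma}

\begin{proof}
On $V$ we have $f_\nu=\alpha_\nu\circ f$, where $\alpha_\nu\to\id$ on $U$. So $\alpha_\nu$ and $\alpha_\nu^{-1}$ are eventually biholomorphic on a fixed neighborhood of $f(\ol V)$. With (H1)--(H3) this gives the assertions about $Z$. Those about the ends and the derivative follow from uniform convergence.

Suppose that $f_\nu(t_\nu)=f_\nu(t_\nu')$ with $t_\nu\neq t'_\nu$ along a subsequence, and that $t_\nu\to t$, $t'_\nu\to t'$ in $\ol M\cup\{\infty\}$. If one limit is $a$, so is the other by (d), contradicting (c). Otherwise $t=t'$, or $t,t'$ are twins. But each point other than $a$ has a fixed neighborhood on which $f_\nu$ is eventually injective; at the ends and at $\infty$ the first component is injective already.

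So $t,t'$ are twins, with $z(t)=z(t')=c$. Near them the curve consists of the graphs of two meromorphic functions $W_1\not\equiv W_2$ of $z$. Hence $|W_1-W_2|\geq|z-c|^n$ near $c$, for some $n$. If $N$ is large compared with $n$ and the orders of the poles, then the perturbation changes each $W_i$ by $o(1)|z-c|^n$. The two graphs therefore stay disjoint over a fixed neighborhood of $c$, a contradiction.

Finally, if $f_\nu(t_\nu)\in B$ and $t_\nu\to t$, then $t\neq a,\infty$ and $f(t)\in B$. So $t\in\Int K$.
\end{proof}

\begin{lemma}\label{tip}
For every unopened disc $\Delta$ and every $\e>0$, there is an $\e$-modification of $f$ in which $\Delta$ is opened.
\end{lemma}

\begin{proof}
Choose $D'\supset\Delta$ and $D$ as above. Choose $a\in\partial\Delta$ such that $z'(a)\neq0$ and $z(a)$ is not the value of $z$ at an end. The set
$$
X=\{u\neq0: f(a)+(0,u)\in B\cup f(M)\}
$$
is compact, and $\CC\setminus X$ is connected by Lemma \ref{hull}. Take $c\neq0$ whose argument lies outside the arcs in (A3). Take a path $[0,\infty)\to\CC\setminus X$ that starts at $0$ and equals $cs$ for large $s$. By the Weierstrass theorem we may replace it by $\gamma(s)=cs+p(1/(1+s))$, where $p$ is a polynomial with $p(1)=0$. For small $\theta>0$ the sector $S=\{|\arg s|\leq\theta\pi\}$ satisfies $\gamma(S)\cap X=\emptyset$, and $\arg c+[-\theta\pi,\theta\pi]$ misses the old arcs.

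Let $o$ be the center of $\Delta$, and put
$$
\psi_\nu(t)=\gamma\Big(\frac1\nu\Big(\frac{t-o}{t-a}\Big)^\theta\Big).
$$
Then $\psi_\nu\to0$ locally uniformly on $\PP^1\setminus[o,a]$. Write $\psi_\nu=k-h$ on $A$ by Lemma \ref{glue}. If $Z=\emptyset$ there are no twins, and we take $k=\psi_\nu$, $h=0$. Define $f_\nu=(z,w+k)$ off $\ol{D'}$ and $f_\nu=(z,w+\psi_\nu+h)$ on $D\setminus[o,a]$.

Since $z$ is univalent near $a$, Lemma \ref{stable} applies with
$$
J=\{z(a)\}\times\big((w(a)+\gamma(S))\cup\{\infty\}\big).
$$
Condition (A3) holds at the new tip $a$. So $f_\nu$ is an $\e$-modification for large $\nu$.
\end{proof}

\begin{lemma}\label{pole}
For every open set $O$ meeting $E_0\setminus P$ and every $\e>0$, there is an $\e$-modification of $f$ with a pole in $O$.
\end{lemma}

\begin{proof}
We drag a small piece of the curve to a distant vertical line. It will meet the line transversally at a point $a'\in E$, and with winding number $-1$ at a new singular point $a\in E$. A birational map then sends $a'$ to infinity and keeps $a$ finite.

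\emph{Step 1: The line.} We may assume that $O$ is bounded. Let $B'$ be an adapted neighborhood of $B$ with $f^{-1}(B')\subset\Int K$. Choose $R$ so that $\triangle_R$ contains $\pi_1(B')$, $z(K\cup Z\cup\ol O)$ and the values of $z$ at the tips. Since $E_0$ is unbounded, there is a $p\in E_0$ such that $c=z(p)$ satisfies
$$
|c|>R,\qquad z'(p)\neq0,\qquad z\neq c\ \text{ on }\CC\setminus\{p\}.
$$
The set $Z$ is nowhere dense in $E$, and $E_0\setminus P$ has no isolated points. So some disc in $O$, centered on $E_0\setminus P$, has closure missing $Z$, $Q$ and the discs of $E$, and satisfies $w'\neq0$ and $w\neq w(p)$ throughout. Here $w(p)=\infty$ is allowed. Apply Lemma \ref{scales} to a compact part of $E$ in this disc, and let $D'\Subset D$ be small discs centered at the resulting point $a$. To simplify notation, assume that $a=0$.

The set $X=\{\xi\neq z(a):(\xi,w(a))\in B'\cup f(M)\}$ is closed, is discrete outside a large disc, and does not contain $c$. By Lemma \ref{hull} its complement is connected. Choose a closed Jordan domain $J_0\subset\CC\setminus X$ with $z(a),c\in\Int J_0$, and put $J=J_0\times\{w(a)\}$. By Proposition \ref{union},
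\begin{equation}\label{three}
\text{the disjoint union }B'\cup f(Z)\cup J\text{ is p-convex.}
\end{equation}

\emph{Step 2: Two multipliers.} Fix $\lambda\geq1$ with $\lambda N_I\geq4\ell$ near $0$. Put $C_1=3\lambda C_0+1$ and $C_2=2e^{2C_1}$, and fix an integer $q\geq12C_1$. Split $I$ into consecutive groups of $q$ elements, and let $H_1,H_2,\dots$ be every second group. Different $H_l$ are more than $q$ apart.

Choose a polynomial $\gamma$ with $\gamma(0)=0$ such that $\Int J_0$ contains both
\begin{equation}\label{path}
c+(z(a)-c)e^{\gamma([0,1])}\quad\text{and}\quad c+(z(a)-c)e^{\gamma(1)}\,\ol\triangle_{C_2}.
\end{equation}
To find it, take a path $\xi$ in $\Int J_0\setminus\{c\}$ from $z(a)$ to a point very near $c$, and approximate $\log\frac{\xi-c}{z(a)-c}$.

For each $\nu$ we make four choices, in this order.

(1) Take a set $S_0\subset I\cap[\nu,\infty)$ with $\nu$ elements. Put $n_0=\max S_0$ and $\psi=G_{S_0}/\nu$. This function is holomorphic at $0$, and by \eqref{G} its values lie within $C_0/\nu$ of $[0,1]$.

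(2) Take $S_1=H_i\cup H_{i+2}\cup\cdots$ with $\min S_1>n_0+2\nu$. Since $N_{S_1}\geq N_I/4-O(1)$, we have $e^{-\lambda N_{S_1}(t)}=o(|t|)$ as $t\to0$.

(3) Take $a'\in E\cap D'\setminus F$ so near $0$ that $\ell(a')>n_0+2\nu$ and $|a'|e^{-\lambda N_{S_1}(t)}\leq|t|$ for all $t\neq0$.

(4) For $h_1,h_2\in\cO(D)$ vanishing at $0$ and bounded by a small fixed constant, put
$$
u_2=\frac{w-w(a)+h_2}{t},\qquad u_1=(t-a')e^{\gamma(\psi)}(z-c+h_1)u_2^2.
$$
There are radii $r_1\leq r_2$, independent of $h_1,h_2$, such that $u_m$ is holomorphic and nonzero with $|u_m'/u_m|\leq1/(2r_m)$ on $\ol\triangle_{r_m}$, for $m=1,2$. The radius $r_2$ is also independent of $\nu$. Take $S_2=H_j\cup H_{j+2}\cup\cdots$, where $j-i$ is positive and odd and $\min S_2>q-\log_2r_1$.

Put $G_1=3\lambda G_{S_1}$ and $G_2=\lambda G_{S_2}$, and define
$$
\mu=\Big(1-\frac{a'}t\Big)e^{2G_2-G_1},\qquad \mu_1=e^{\gamma(\psi)}\mu,\qquad \mu_2=e^{-G_2}.
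$$
These functions are holomorphic off the compact set $F^*=\{0\}\cup\bigcup_{n\in S_0\cup S_1\cup S_2}F_n$, which shrinks to $0$ as $\nu\to\infty$. They tend to $1$ locally uniformly off $0$, and $|\mu_2|\leq e^{C_1}$. The blocks of $S_1$ and $S_2$ eventually alternate, and $S_1$ starts first. So $N_{S_1}-N_{S_2}$ is nonnegative, and bounded for each fixed $\nu$. Hence $|e^{2G_2-G_1}|\leq e^{2C_1}e^{-\lambda N_{S_1}}$. By choices (2) and (3), $|\mu|\leq C_2$, and $\mu$ extends continuously with $\mu(0)=0$.

By \eqref{G} we have $\mu=1+O(2^{-\nu})$ where $\ell\leq n_0+\nu$, and $\psi=1+O(2^{-\nu})$ where $\ell\geq n_0+\nu$. Together with \eqref{path} this shows that for large $\nu$
\begin{equation}\label{inJ}
c+(z(a)-c)\mu_1(t)\in J_0\quad\text{for all }t.
\end{equation}

\emph{Step 3: Gluing.} Put $\phi_1=z-c$ and $\phi_2=w-w(a)$, and include $p$ in $\Lambda$. For $m=1,2$ we solve
$$
k_m-h_m=(\mu_m-1)(\phi_m+h_m)\quad\text{on }A,
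$$
with $k_m,h_m$ as in Lemma \ref{glue}. First apply that lemma to $(\mu_m-1)\phi_m$. Then apply it repeatedly to $\mu_m-1$ times the last function $h$ obtained, and add the results. For large $\nu$ the series converge, and their sums tend to $0$ as $\nu\to\infty$. Define $f_\nu=(c+x,w(a)+y)$ by
$$
(x,y)=\begin{cases}(\phi_1+k_1,\ \phi_2+k_2)&\text{off }\ol{D'},\\
\big(\mu_1(\phi_1+h_1),\ \mu_2(\phi_2+h_2)\big)&\text{on }D.\end{cases}
$$
This map is continuous on $M$. It satisfies (a) and (b) of Lemma \ref{stable}. By \eqref{inJ} and the bound on $\mu_2$, it satisfies (d) with $B'$ in place of $B$. For large $\nu$ the zeros of $x$ in $\CC$ are exactly $0$, $a'$ and $p$. At the last two, $x$ is holomorphic with a simple zero.

\emph{Step 4: Injectivity.} Consider the functions
$$
y_1=xy^2=t\,u_1e^{-G_1},\qquad y_2=y=t\,u_2e^{-G_2}.
$$
They have the following two properties, for $m=1,2$.
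\begin{itemize}
\item[($\alpha$)] If $0<|t|\leq r_m$ and $\ell(t')\geq\ell(t)+3C_1$, then $|y_m(t')|\leq\frac12|y_m(t)|$.
\item[($\beta$)] $y_m$ is holomorphic and univalent on every round annulus about $0$ in $\ol\triangle_{r_m}$ on which $\dist(\ell,S_m)\geq q/4$.
\end{itemize}
Indeed, $N_{S_m}$ increases with $\ell$. So \eqref{G} gives
$$
\log|y_m(t')/y_m(t)|\leq-3C_1\log2+6\lambda C_0+1<-1,
$$
which is ($\alpha$). In ($\beta$) we have $y_m=te^{g}$ with $g$ single valued and $|tg'|\leq\frac12+C_12^{-q/4}<1$. Therefore $\xi\mapsto\xi+g(e^\xi)$ is injective on the strip covering the annulus. It commutes with translation by $2\pi\sqrt{-1}$, and ($\beta$) follows.

Suppose now that $f_\nu(t)=f_\nu(t')$ with $t,t'\in\triangle_{r_2}$. As $y_2$ vanishes only at $0$, we may assume that $t,t'\neq0$. By ($\alpha$) for $y_2$ we have $|\ell(t)-\ell(t')|<3C_1\leq q/4$. If $\dist(\ell(t),S_2)\geq q/2$, then ($\beta$) for $y_2$ gives $t=t'$. Otherwise $\dist(\ell(t),S_1)\geq q/2$, and $t,t'\in\triangle_{r_1}$ by choice (4). Then ($\beta$) for $y_1$ gives $t=t'$.

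This proves (c), so Lemma \ref{stable} applies. The same alternative shows that at every point of $\triangle_{r_2}\setminus\{0\}$ one of $y_1,y_2$ is holomorphic with nonzero derivative. Thus $f_\nu$ is an immersion on $M\setminus(Z\cup F^*)$. Also, all points of $F^*\setminus\{0\}$ are ordinary, since $x,y\neq0$ there and $y_1,y_2$ are monomials in $x,y$.

\emph{Step 5: The birational map.} Let $\varphi$ be a polynomial close to a branch of $\log(\xi-c)$ on $\ol\triangle_R$, and put
$$
\Pi(\xi,\eta)=\big(\xi,\ w(a)+(\xi-c)e^{-\varphi(\xi)}(\eta-w(a))\big).
$$
This entire map is an automorphism of $\{\xi\neq c\}$. It is as close to the identity as we wish on any given compact subset of $\triangle_R\times\CC$; in particular we may assume that $\Pi(B)\subset B'$. Define
$$
v=y/x,\qquad\tilde f=\big(c+x,\ w(a)+e^{\varphi(c+x)}v\big),
$$
so that $\Pi\circ\tilde f=f_\nu$. For fixed $\nu$ the function $G_1-3G_2$ is bounded. Hence
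$$
v=O\big(t^2e^{G_1-3G_2}\big)=O(t^2)\quad\text{as }t\to0,
$$
and $\tilde f$ is continuous at $0$. It has poles at $a'$ and $p$, because $y(a')\neq0$ and $w(p)\neq w(a)$.

We give $\tilde f$ the data $Z\cup F^*$ and $Q\cup\{a',p\}$, with the same opened discs as $f$. Take $\nu$ large and $\Pi$ close to the identity. Step 4 and the identity $\Pi\circ\tilde f=f_\nu$ then give all the properties of an $\e$-modification, except the p-convexity of $B\cup\tilde f(Z\cup F^*)$.

\emph{Step 6: Polynomial convexity.} We first show that $Y=\tilde f(F^*)$ is p-convex. We may use $(x,v)$ as global coordinates on the target. Then $y_1=x^3v^2$ and $y_2=xv$ are polynomials. For $l\geq j$ let $Y_l$ be the image of $\bigcup_{n\in H_l}F_n$. Let $Y_{j-1}$ be the image of the finitely many remaining sets $F_n$ in $F^*$. Put $Y_{>l}=\{\tilde f(0)\}\cup\bigcup_{l'>l}Y_{l'}$.

Take $m=1$ if $l-j$ is even, and $m=2$ if $l-j$ is odd. By ($\beta$), $y_m$ maps $Y_l$ injectively onto a totally disconnected set. So the polynomials are dense in the continuous functions on $Y_l$, and $Y_l$ is p-convex. By ($\alpha$), $y_m(Y_l)$ lies outside a closed disc containing $y_m(Y_{>l})$. Repeated use of (H2) gives
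$$
\widehat Y=Y_{j-1}\cup\dots\cup Y_l\cup\widehat{Y_{>l}}\quad\text{for every }l.
$$
The last set shrinks to $\tilde f(0)$ as $l\to\infty$, so $\widehat Y=Y$.

The set $\tilde f(Z)=\Pi^{-1}(f_\nu(Z))$ is p-convex as well. For large $\nu$, the map $\Pi$ sends $B$, $\tilde f(Z)$ and $Y$ into arbitrarily small neighborhoods of $B'$, $f(Z)$ and $J$ respectively. By \eqref{three}, (H1) and (H2), the union $B\cup\tilde f(Z)\cup Y$ is p-convex.
\end{proof}

\section{Proper Holomorphic Embeddings}

We now move the closed set $\Gamma=f(E\cap M)$ out of a large ball, for an admissible $f$. The next three lemmas adapt [W1, Lemma 1] and [FW2, Lemma 3.1] to this setting.

\begin{lemma}\label{move}
Let $K$ and $Y$ be disjoint compact sets with p-convex union, and let $O\not\subset K$ be open. Suppose that a biholomorphism $\Xi$, defined near $Y$, maps $Y$ onto the graph of a continuous function $u$ over a p-convex set $A\subset\CC$. Suppose also that $A$ is totally disconnected or $u=0$. Then there are automorphisms, arbitrarily close to the identity on $K$, that map $Y$ into $O$.
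\end{lemma}

\begin{proof}
Take disjoint compact neighborhoods $K'$ of $K$ and $Y'$ of $Y$, with p-convex union and with $Y'$ in the domain of $\Xi$. Cover $\Xi(Y)$ by finitely many products $D_i\times D_i'\subset\Xi(\Int Y')$. Here the $D_i$ are disjoint closed analytic Jordan domains and the $D_i'$ are closed discs. Using Riemann maps, contract each product within itself, through products, to a tiny one. Pull this isotopy back by $\Xi$, and extend it by the identity near $K$. By (H2) and (H3), the union of $K$ and the moving sets stays p-convex.

The tiny sets lie in small disjoint balls. Translate these into $O$ along disjoint paths in $\CC^2\setminus K$. If the balls are small enough, (H1) and (H2) again give p-convexity at all times. Now apply Theorem \ref{AL}.
\end{proof}

\begin{lemma}\label{shear}
Let $(\pi,\Gamma')$ be either $(\pi_1,\Gamma)$ or $(\pi_2,\Gamma\cap\pi_1^{-1}(\cD_1))$. In the second case $\cD_1$ is a compact set whose interior contains the values of $z$ at the tips and on $Q\setminus P$. Then there are arbitrarily large closed Jordan domains $\cD$ with the following property. For every p-convex set $B^*$ disjoint from $\Gamma'\cap\pi^{-1}(\cD)$, there are automorphisms $\sigma$, arbitrarily close to the identity on $\pi^{-1}(\cD)$, with $\sigma(\Gamma')\cap B^*=\emptyset$.
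\end{lemma}

\begin{proof}
Over a neighborhood of $\infty$ the map $\pi|_{\Gamma'}$ is proper, and $X=\pi(\Gamma')$ is there the union of two closed sets $X_0$ and $X_1$. The set $X_0$ comes from the parts of $E$ near $Q\setminus P$. It is totally disconnected by (H4), and it is empty in the first case. The set $X_1$ is the disjoint union of the univalent images of $E\cap M$ near $\infty$ (first case) or near the tips (second case). So $X_1$ consists of finitely many disjoint arcs tending to $\infty$, together with components that are points or closed Jordan domains. The spherical diameters of these domains tend to zero. Each point of $X_1\setminus X_0$ has exactly one preimage in $\Gamma'$.

Collapse each of these Jordan domains to a point. The decomposition is upper semicontinuous, with nonseparating elements, so by Moore's theorem [Mo] the quotient is a sphere. In the quotient, the part of $X_1$ off the arcs is totally disconnected. By (H4) we can therefore choose an arbitrarily large $\cD$ whose boundary crosses each arc once, at a point $\xi_i\notin X_0$, and otherwise misses $X_1$. By (H4) again we can make it miss $X_0$ too. No component of $X_1\cup\cD$ encloses a bounded complementary region, and removing $X_0$ disconnects nothing. Hence $(X\cup\cD)\cap\ol\triangle_R$ has connected complement. Take $R$ with $\cD\cup\pi(B^*)\subset\triangle_R$.

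Let $\mathbf n$ be a unit vector in $\ker\pi$, and let $x_i\in\Gamma'$ be the point over $\xi_i$. Choose $\rho$ so large that $x+\rho\mathbf n\notin B^*$ for all $x\in\Gamma'$ with $\pi(x)\notin\Int\cD$. The complement of $B^*$ in a complex line is connected. So there are paths $c_i\colon[0,1]\to\CC$ from $0$ to $\rho$ with $x_i+c_i(s)\mathbf n\notin B^*$. This remains true with $x_i$ replaced by any point of $\Gamma'$ over a small neighborhood $N_i$ of $\xi_i$.

Urysohn's lemma in the quotient gives a continuous $\chi\colon\CC\to[0,1]$ that is constant on each collapsed domain, vanishes at each $\xi_i$, and equals $1$ off compact subsets of the $N_i$. Define $g=0$ on $\cD$, $g=c_i\circ\chi$ on $N_i\cap X\setminus\cD$, and $g=\rho$ on the rest of $X$. This function is continuous on $X\cup\cD$ and locally constant on its interior. The closed set $\{x+g(\pi(x))\mathbf n:x\in\Gamma'\}$ misses $B^*$. By Mergelyan's theorem, approximate $g$ on $(X\cup\cD)\cap\ol\triangle_R$ by a polynomial $\tilde g$, and put $\sigma(x)=x+\tilde g(\pi(x))\mathbf n$.
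\end{proof}

\begin{lemma}\label{push}
Let $B$ be adapted to $f$. Let $K\subset\Omega$ be a connected, smoothly bounded, full compact set containing $f^{-1}(B)$. For every $r>0$ there are automorphisms $\Psi$, arbitrarily close to the identity on $B\cup f(K)$, such that $\Psi^{-1}(\ol B_r)$ is adapted to $f$.
\end{lemma}

\begin{proof}
Put $K^*=B\cup f(K)$; we may assume that $K^*\subset B_r$. Choose $\cD_1$ by the first case of Lemma \ref{shear}, and then $\cD_2$ by the second. Take them so large that $K^*\cup f(Z)\subset\Int(\cD_1\times\cD_2)$. Let $L=E\cap f^{-1}(\cD_1\times\cD_2)$. This is a compact subset of $M$ containing $Z$.

Every component of $\CC\setminus L$, or of $\CC\setminus(K\cup L)$, meets $\Omega$. Otherwise it would lie in a disc of $E$ and have its boundary in $L$. For an unopened disc the maximum principle excludes this. For an opened disc the component would be the whole interior, whose boundary is not contained in $L$. Hence $L$ is p-convex. Moreover, $W\cap\Omega$ is connected for each component $W$ of $\CC\setminus K$, so $K\cup L$ is full. By Lemma \ref{hull}, the disjoint union $K^*\cup f(L)$ is p-convex.

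Let $O$ be a small ball, with closure off $\ol B_r$, such that $\ol B_r\cup\ol O$ is p-convex. We move $f(L)$ into $O$ in finitely many steps. First use Lemma \ref{move} to move the images of the nonordinary points of $Z$. This also moves the image of a relatively open and closed subset of $L$ containing those points. Split the rest of $L$ into finitely many open and closed pieces: small totally disconnected pieces around ordinary points, and one piece disjoint from $Z$. Lemma \ref{move} applies to the image of each piece. Near an ordinary point $\Xi$ consists of $\tau$ and a linear function, and for the last piece $\Xi$ is given by (H5). Move the pieces one at a time, each time nearly fixing the current images of $K^*$ and of the pieces already moved. The composition $\phi$ is close to the identity on $K^*$, and $\phi(f(L))\subset O$.

Apply the second case of Lemma \ref{shear} to $\phi^{-1}(\ol B_r)$. This gives $\sigma_2$ such that $(\phi\sigma_2)^{-1}(\ol B_r)$ misses $\Gamma\cap\pi_1^{-1}(\cD_1)$. Apply the first case to this new set to get $\sigma_1$, and put $\Psi=\phi\sigma_2\sigma_1$. Then $\Psi(\Gamma)\cap\ol B_r=\emptyset$, and $\Psi$ is close to $\phi$ on $K^*\cup f(Z)$. In particular $\Psi(f(Z))\subset O$, so $\ol B_r\cup\Psi(f(Z))$ is p-convex by (H2).
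\end{proof}

\begin{theorem}\label{embed}
Every standard domain $\Omega$ embeds properly into $\CC^2$.
\end{theorem}

\begin{proof}
We construct admissible maps $f_n$ and $\Phi_n\in\Aut(\CC^2)$ such that $B^n=\Phi_n^{-1}(\ol B_n)$ is adapted to $f_n$. Put $\omega_n=\Phi_n\circ f_n$. We also construct an exhaustion of $\Omega$ by compact sets $K_n$, and numbers $0<\e_n<\e_{n-1}/2$ with $\e_0=1$, such that
\begin{align}
&\|\omega_{n+1}-\omega_n\|<\e_n\ \text{ on }K_n,\label{i1}\\
&\|\omega_{n+1}\|>n-1\ \text{ on }\Omega\setminus K_n.\label{i2}
\end{align}
Start with $K_0=\emptyset$, any admissible $f_1$, and an affine $\Phi_1$ for which $B^1$ is a small ball off the image of $f_1$.

Given $f_n$ and $\Phi_n$, choose a connected, smoothly bounded compact set $K_n\subset\Omega$. Its interior is to contain $K_{n-1}$, $f_n^{-1}(B^n)$ and the $n$-th set of a fixed exhaustion, and every bounded component of its complement is to meet $E$. Choose $\e_n$ so small that any holomorphic map within $2\e_n$ of $\omega_n$ on $K_n$ is an injective immersion on $K_{n-1}$.

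Each of the finitely many bounded components of $\CC\setminus K_n$ contains an end, an unopened disc, or a point of $E_0\setminus P$. Finitely many applications of Lemmas \ref{tip} and \ref{pole} therefore give an admissible $f_{n+1}$ for which $K_n$ is full. It is as close to $f_n$ on $K_n$ as we wish, $B^n$ is adapted to it, and $f_{n+1}^{-1}(B^n)\subset\Int K_n$.

Take $r$ with $\Phi_n^{-1}(\ol B_{n+1})\subset B_r$. Let $\Psi$ be given by Lemma \ref{push} for $f_{n+1}$, $B^n$, $K_n$ and $r$, and put $\Phi_{n+1}=\Phi_n\circ\Psi$. Then $B^{n+1}\subset\Psi^{-1}(\ol B_r)$ is adapted to $f_{n+1}$. If the approximations are close enough, then \eqref{i1} holds and $\Phi_{n+1}(B^n)\supset\ol B_{n-1}$. The latter inclusion gives \eqref{i2}.

By \eqref{i1} and the choice of the $\e_n$, the maps $\omega_n$ converge on $\Omega$ to an injective holomorphic immersion $\omega$. By \eqref{i1} and \eqref{i2} we have $\|\omega\|>n-2$ on $K_{n+1}\setminus K_n$. So $\omega$ is proper.
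\end{proof}

\emph{Proof of Theorem \ref{main}:} Combine Proposition \ref{class} and Theorem \ref{embed}. \qed

\medskip

The number $1$ in the definition of thin points cannot be lowered by this method. Sets of zero length are removable for bounded holomorphic functions, so they carry no functions like those of Lemma \ref{scales}. On the other hand, a proof of Koebe's conjecture, that every planar domain is conformally a circle domain, has been announced in [Op]. We have not used it. Granting it, Theorem \ref{main} reduces the embedding problem for planar domains to circle domains whose thin points accumulate at two or more points.

\end{document}
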